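\documentclass[a4paper,11pt]{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Charged Twistor Spinors and Fefferman Spaces:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lischewski's construction of charged conformal Killing spinors (CCKS) over strictly pseudoconvex CR-manifolds and of his $Spin^c$-characterization of Fefferman spaces. It requires neither the curvature tensor of the Fefferman metric, nor the theorem of Sparling and Graham, nor tractor calculus. Two hypotheses of the characterization turn out to be unnecessary. One assertion of the original existence theorem is false and is corrected: the Dirac current is normal precisely when the auxiliary connection is flat.

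\medskip\noindent
\emph{Keywords:} twistor spinors, $Spin^c$-geometry, CR-geometry, Fefferman metric\\
\emph{MSC:} 53C27, 53B30, 32V05
\end{abstract}

\tableofcontents

\section{Introduction}

The Fefferman space of a strictly pseudoconvex CR-manifold is a circle bundle with a Lorentzian metric whose conformal class is a CR-invariant, see \cite{lee}. Its relation to the twistor equation was found by Lewandowski \cite{lew} in dimension four and by Baum \cite{baum} in all even dimensions. Supersymmetric field theories on curved space \cite{ckmtz} lead to the twistor equation on $Spin^c$-manifolds. It involves an auxiliary $S^1$-connection $A$, and its solutions are called charged conformal Killing spinors (CCKS). In analogy with the parallel $Spin^c$-spinor of a K\"ahler manifold \cite{mor}, Lischewski constructed a CCKS on a circle bundle over every strictly pseudoconvex manifold, and he characterized Fefferman spaces by such spinors \cite[Section 4, Theorems 10 and 11]{lis}. These two theorems are the subject of this article.

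The known proofs of results of this type need substantial preparation. The one in \cite{lis} imports the componentwise spinor calculus of \cite{baum}, the curvature properties of the Fefferman metric, and Sparling's characterization of Fefferman spaces as proved by Graham \cite{gr}. Graham's work also underlies the converse statements in \cite{baum,bl}. In the uncharged case, \v{C}ap and Gover \cite{cg1,cg2} gave conceptual proofs which rest on the normal Cartan connections of CR- and conformal geometry and on their comparison. Taghavi-Chabert \cite{tc2} extended the construction and the characterization to almost CR-manifolds.

We use only basic spin geometry and the basic properties of the Tanaka--Webster connection. The simplification comes from treating a family of metrics $h_a$, parametrized by a $1$-form $a$, in place of a single metric. One Clifford computation shows that each $h_a$ carries a CCKS with
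\[
 dA=\Ric^W+da .
\]
Locally the Fefferman metric is the member with $da=-\Ric^W$, and the twistor equation shows that the Dirac current inserts trivially into the Weyl tensor exactly when $dA=0$. Read in one direction, this equivalence gives the curvature properties of Fefferman spaces. Read in the other, it replaces the theorem of Sparling and Graham.

It also shows that \cite[Theorem 10]{lis} cannot hold as printed. That theorem asserts both that $dA=2\Ric^W$ and that the Dirac current is normal, and these assertions are incompatible unless $\Ric^W=0$. The cause is a sign. The metric of \cite{lis} is built on the dual of the canonical bundle and is in general not the Fefferman metric. Our Theorem \ref{exist} covers both metrics. For the metric of \cite{lis} it proves all the assertions except normality, which holds if and only if $\Ric^W=0$. For the Fefferman metric it proves all of them with $dA=0$ in place of $dA=2\Ric^W$, so that the spinor is always uncharged. Remark \ref{sphere} confirms the failure of the printed statement on $S^3$ without using spinors. Theorem \ref{converse} is the characterization \cite[Theorem 11]{lis}, with Fefferman spaces understood in the usual sense of \cite{lee,gr,baum}, and without the hypotheses on the Cotton tensor and on $dA$.

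Several ideas below come from earlier work. Comparing the Levi-Civita and Tanaka--Webster connections is Baum's strategy, and the spinor is that of \cite{baum,lis}. Proposition \ref{flatnormal} is essentially due to Baum and Leitner \cite{bl}. Proposition \ref{normalflat} is close to the criterion in \cite[Proposition 5]{lis}; for dimension four see also \cite{cm}. Fefferman metrics modified by a $1$-form appear in \cite{lei,tc2}. Recovering $J$ as the derivative of a null Killing field goes back to Sparling and Graham, and the link between pure spinors, involutive null distributions and CR-structures is familiar from \cite{nt,tc1}. All that we need of these ideas is proved here.

Section \ref{sec2} fixes the conventions, Section \ref{sec3} relates $dA$ to the Weyl tensor, and Section \ref{sec4} contains the two theorems.

\section{$Spin^c$-preliminaries and the twistor equation}\label{sec2}

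\subsection*{Conventions}

Let $(B,h)$ be a space- and time-oriented Lorentzian $Spin^c$-manifold of dimension $2n+2\geq4$ with Levi-Civita connection $\nabla$. We identify vectors with $1$-forms, and a $2$-form $\omega$ with the skew endomorphism $X\mapsto\omega(X):=X\hook\omega$. In the Clifford algebra,
\begin{equation}\label{cliff}
 X\cdot Y=X\wedge Y-h(X,Y),\qquad
 X\cdot\omega=X\wedge\omega-\omega(X),\qquad
 \omega\cdot X-X\cdot\omega=2\omega(X).
\end{equation}
As in \cite{baum}, the Schouten tensor is $K=\frac1{2n}\big(\frac{\mathrm{scal}}{2(2n+1)}h-\Ric\big)$ and the Cotton tensor is $C(X,Y)=(\nabla_XK)Y-(\nabla_YK)X$. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and the Weyl tensor $W$ are related in the Clifford algebra by
\begin{equation}\label{weyl}
 R(X,Y)=W(X,Y)+X\cdot KY-Y\cdot KX .
\end{equation}
A conformal vector field $V$ is \emph{normal} if $V\hook W=0$ and $V\hook C=0$. The second condition means $C(V,\cdot)=0$. It implies $h(C(\cdot,\cdot),V)=0$, since the cyclic sum of $C$ vanishes. A vector field is \emph{regular} if it has no zeros and its orbits are closed with a common minimal period, so that it generates a free circle action.

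A connection $A$ on the auxiliary $S^1$-bundle determines the spinor derivative $\nabla^A$, whose curvature is $\frac12R(X,Y)+\frac12dA(X,Y)$, see \cite{fr}. If one adds $2$-forms $\Gamma_X$ to a metric connection and an imaginary $1$-form $a$ to the auxiliary connection, the induced spinor derivative in direction $X$ changes by
\begin{equation}\label{change}
 \tfrac12\Gamma_X+\tfrac12a(X).
\end{equation}
The spinor bundle has a parallel indefinite Hermitian product for which real vectors are self-adjoint, so real $2$-forms are skew-adjoint. The Dirac current of $\ph$ is given by $h(V_\ph,X)=\langle X\cdot\ph,\ph\rangle$. We choose the sign of the product so that $h(V_\ph,s_1)=-|v|^2$, where $v$ represents $\ph$ in a frame with future timelike vector $s_1$.

A spinor field $\ph$ is a \emph{CCKS} with respect to $A$ if there is a spinor field $\psi$ with
\begin{equation}\label{tw}
 \nabla^A_X\ph=X\cdot\psi\qquad\text{for all }X.
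\end{equation}
Clifford contraction then gives $\psi=-\frac1{2n+2}D^A\ph$, so this is the usual twistor equation.

\subsection*{Adapted spinors}

The complex vectors annihilating a nonzero spinor form a totally isotropic subspace. Each totally isotropic subspace of the maximal dimension $n+1$ annihilates exactly one line of spinors \cite[Chapter IV, \S9]{lm}.

Suppose that a tangent space is split as $\R N\oplus\R T\oplus H$. Here $N,T$ are null, $h(N,T)=1$, and $H=\{N,T\}^\perp$ carries an orthogonal complex structure $J$. We call a nonzero spinor $\ph$ \emph{adapted} if
\begin{equation}\label{adapted}
 N\cdot\ph=0,\qquad JX\cdot\ph=iX\cdot\ph\quad\text{for }X\in H .
\end{equation}
Equivalently, $\ph$ is annihilated by $\C N\oplus H^{0,1}$, where $H^{0,1}=\{X+iJX\mid X\in H\}$. Thus adapted spinors exist and are unique up to scale. A $2$-form $\omega$ is \emph{of type $(1,1)$} if $\omega(N)=0$ and $\omega|_H$ is $J$-invariant. We put $\Lambda\omega=\sum_{j=1}^n\omega(X_j,JX_j)$ for a unitary basis $(X_j)$ of $H$.

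\begin{proposition}\label{alg}
Let $\ph$ be adapted. Then $N\cdot T\cdot\ph=-2\ph$, the vector $V_\ph$ is a nonzero multiple of $N$, and $\omega\cdot\ph=-i(\Lambda\omega)\ph$ for every real $2$-form $\omega$ of type $(1,1)$.
\end{proposition}

\begin{proof}
The first claim follows from $N\cdot T+T\cdot N=-2$. For $X\perp N$ we have $N\cdot X\cdot\ph=0$, hence $h(V_\ph,X)=-\frac12\langle N\cdot X\cdot\ph,T\cdot\ph\rangle=0$. As $V_\ph\neq0$, this is the second claim. Finally, $\omega=N\wedge Y+\sum t_jX_j\wedge JX_j$ for some $Y\in H$ and some unitary basis. The first term annihilates $\ph$, and $X_j\cdot JX_j\cdot\ph=-i\ph$.
\end{proof}

\section{Integrability conditions and the Dirac current}\label{sec3}

Let $\ph$ solve \eqref{tw}, let $V=V_\ph$, and put $\chi(X)=2\nabla^A_X\psi+KX\cdot\ph$. By \eqref{tw}, the curvature of $\nabla^A$ maps $\ph$ to $Y\cdot\nabla^A_X\psi-X\cdot\nabla^A_Y\psi$. With \eqref{weyl} this reads
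\begin{equation}\label{int1}
 \big(W(X,Y)+dA(X,Y)\big)\cdot\ph=Y\cdot\chi(X)-X\cdot\chi(Y).
\end{equation}
Let $(e_j)$ be an orthonormal basis, $\epsilon_j=h(e_j,e_j)$ and $\mu=\sum\epsilon_je_j\cdot\chi(e_j)$. Since $W$ is trace-free and satisfies the Bianchi identity, $\sum\epsilon_je_j\cdot W(e_j,Y)=0$. The Clifford contraction of \eqref{int1} in $X$ is therefore
\begin{equation}\label{int2}
 2n\,\chi(Y)=Y\cdot\mu-(Y\hook dA)\cdot\ph .
\end{equation}
For a real $2$-form $\omega$, \eqref{cliff} gives
$2\re\langle Z\cdot\omega\cdot\ph,\ph\rangle=\langle(Z\cdot\omega-\omega\cdot Z)\cdot\ph,\ph\rangle=2\omega(V,Z)$.
We pair \eqref{int1} with $Z\cdot\ph$ and take real parts. Since $dA$ is imaginary, we obtain
\begin{equation}\label{int3}
 h(W(X,Y)V,Z)=b(X,Y,Z)-b(Y,X,Z),\qquad
 b(X,Y,Z):=\re\langle Z\cdot Y\cdot\chi(X),\ph\rangle .
\end{equation}

\begin{proposition}\label{flatnormal}
If $dA=0$ and $V$ is a Killing field, then $V$ is normal.
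\end{proposition}

\begin{proof}
Contracting \eqref{int2} gives $2n\mu=-(2n+2)\mu$. Hence $\mu=0$ and $\chi=0$, and $V\hook W=0$ follows from \eqref{int3}.

By \eqref{tw} we have $h(\nabla_ZV,X)=2\re\langle X\cdot Z\cdot\psi,\ph\rangle$, so the Killing equation says that $\re\langle\psi,\ph\rangle=0$. We differentiate this twice, using $\nabla^A_Z\psi=-\frac12KZ\cdot\ph$. The first derivative is $h(KV,Z)=2\langle Z\cdot\psi,\psi\rangle$, and the second is
\[
 h(\nabla_Y(KV),Z)=-2\re\langle KY\cdot Z\cdot\psi,\ph\rangle=-h(\nabla_ZV,KY)=h(\nabla_{KY}V,Z).
\]
The flow of $V$ preserves $K$, that is, $K[V,Y]=[V,KY]$. Consequently
\[
 C(V,Y)=\nabla_V(KY)-[V,KY]-\nabla_Y(KV)=\nabla_{KY}V-\nabla_Y(KV)=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{normalflat}
Suppose that at each point $\ph$ is adapted to some splitting. If $V\hook W=0$ and $V\hook dA=0$, then $dA=0$.
\end{proposition}

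\begin{proof}
Write $dA=if$. Since $V$ is a nonzero multiple of $N$, each vector $f(X)$ is orthogonal to $N$, and so $N\cdot f(X)\cdot\ph=0$. Equation \eqref{int1} with $X=N$ and $Y=T$ gives $T\cdot\chi(N)=N\cdot\chi(T)$. By \eqref{int2} this means $T\cdot N\cdot\mu=N\cdot T\cdot\mu$. The two sides add up to $-2\mu$, so both equal $-\mu$. Hence $N\cdot\mu=-N\cdot N\cdot T\cdot\mu=0$ and $\mu=-T\cdot N\cdot\mu=0$. Thus
\[
 \chi(X)=-\tfrac{i}{2n}f(X)\cdot\ph .
\]
In particular $\re\langle\chi(X),\ph\rangle=0$, so $b$ is skew in its last two arguments. By \eqref{int3} it is symmetric in the first two. A tensor with both symmetries is zero.

Now write $f(X)=\xi+tN$ with $\xi\in H$. By \eqref{adapted}, $J\xi\cdot\xi\cdot\ph=-\xi\cdot J\xi\cdot\ph=i|\xi|^2\ph$, whence
\[
 0=b(X,J\xi,T)=\tfrac1{2n}|\xi|^2\,h(V,T).
\]
So $\xi=0$. The skew form $f$ then has rank at most one, and therefore vanishes.
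\end{proof}

\section{CCKS on circle bundles over CR-manifolds}\label{sec4}

\subsection*{A family of metrics containing the Fefferman metric}

Let $(M^{2n+1},H,J,\theta)$ be strictly pseudoconvex. This means that $H=\ker\theta$ is a hyperplane bundle with a complex structure $J$, that $H^{0,1}$ is involutive, and that $L_\theta=d\theta(\cdot,J\cdot)$ is positive definite on $H$. Let $T$ be the Reeb field, and extend $J$ and $L_\theta$ by zero on $T$. The Tanaka--Webster connection $\nabla^W$ has the following standard properties, see \cite{web} or \cite[Sections 4 and 5]{baum}. It makes $\theta$, $T$, $J$ and $L_\theta$ parallel. Its torsion is
\[
 \mathrm{Tor}^W(X,Y)=d\theta(X,Y)T+\theta(X)\tau Y-\theta(Y)\tau X,
\]
where $\tau$ is a symmetric endomorphism of $H$ and $\tau T=0$. If $\Pe_U$ is the unitary frame bundle of $H$, then $\nabla^W$ induces a connection $A^W$ on $\Pe=\Pe_U\times_{\det}S^1$, whose curvature $\Ric^W:=dA^W\in\Omega^2(M,i\R)$ is $J$-invariant on $H$. The Webster scalar curvature is $R^W=i\Lambda\Ric^W$.

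Let $\pi:B\to M$ be a principal $S^1$-bundle and $N\neq0$ a fundamental vector field. We omit $\pi^*$ for tensors on $M$. Every invariant real $1$-form $\sigma$ with $\sigma(N)=1$ defines a Lorentzian metric
\begin{equation}\label{metric}
 h=L_\theta+\theta\otimes\sigma+\sigma\otimes\theta .
\end{equation}
Identifying $\ker\sigma$ with $\pi^*TM$ gives a splitting $TB=\R N\oplus\R T\oplus H$ as in Section \ref{sec2}. We write $X=\sigma(X)N+\theta(X)T+X_H$ and put $JN=\tau N=0$. The metric identifies $N$ with $\theta$, $T$ with $\sigma$, and $J$ with $d\theta$. Let $\widehat\nabla$ be the metric connection which equals $\pi^*\nabla^W$ on $\ker\sigma$ and makes $N$ parallel.

\begin{proposition}\label{lc}
The Levi-Civita connection of \eqref{metric} is $\nabla_X=\widehat\nabla_X+\Gamma_X$, where
\begin{equation}\label{gamma}
 2\Gamma_X=\sigma(X)\,d\theta+T\wedge JX+\theta(X)\,d\sigma+N\wedge(X\hook d\sigma+2\tau X).
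\end{equation}
In particular, $\nabla_XN=\frac12JX$.
\end{proposition}

\begin{proof}
Evaluating on $N$ and on horizontal lifts shows that $\widehat\nabla$ has torsion $\mathrm{Tor}^W+d\sigma\otimes N$. Adding $2$-forms $\Gamma_X$ keeps the connection metric and adds $\Gamma_X(Y)-\Gamma_Y(X)$ to its torsion. For a vector $U$ and a $2$-form $\omega$, the term $\frac12\big(h(U,X)\omega+U\wedge\omega(X)\big)$ adds $-\omega(X,Y)U$. Since $\tau$ is symmetric, the term $N\wedge\tau X$ adds $\theta(Y)\tau X-\theta(X)\tau Y$. The form $\Gamma_X$ in \eqref{gamma} is the sum of the latter term and of the former ones for $(U,\omega)=(T,d\theta)$ and $(N,d\sigma)$. It therefore cancels the torsion.
\end{proof}

We call $a\in\Omega^1(B,i\R)$ a \emph{potential} if $a(N)=\frac{n+2}2i$ and $da$ is the pull-back of a form on $M$ which is $J$-invariant on $H$. Potentials correspond bijectively to those $\sigma$ for which $d\sigma$ is of type $(1,1)$, by
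\begin{equation}\label{asigma}
 \sigma=\frac{2}{i(n+2)}\Big(a-\frac{\Lambda da}{2(n+1)}\,\theta\Big)
 \qquad\Longleftrightarrow\qquad
 2a=i(n+2)\sigma+i(\Lambda d\sigma)\theta .
\end{equation}
Indeed, $d(u\theta)|_H=u\,d\theta|_H$ is $J$-invariant and $\Lambda d(u\theta)=nu$ for any function $u$ on $M$. So either equation implies $\Lambda da=i(n+1)\Lambda d\sigma$, and given this the two equations coincide. We denote the metric \eqref{metric} belonging to $a$ by $h_a$.

Two cases matter most. In both, $a$ is a connection form, $N$ is generated by $\frac{n+2}2i$, and $\circ$ denotes the symmetric product.
\begin{itemize}
\item Let $B=F$ be the canonical circle bundle, which is the dual of $\Pe$, and let $a=A^F$ be the connection dual to $A^W$. Then $da=-\Ric^W$, and $h_a$ is the \emph{Fefferman metric} (\cite{lee}, \cite[Section 5]{baum})
\[
 h_\theta=L_\theta-\tfrac{4i}{n+2}\,\theta\circ\big(A^F-\tfrac{i}{2(n+1)}R^W\theta\big).
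\]
\item Let $B=\Pe$ and $a=A^W$. Then $da=\Ric^W$, and $h_a$ is the metric defined in \cite{lis},
\[
 h'_\theta=L_\theta-\tfrac{4i}{n+2}\,\theta\circ\big(A^W+\tfrac{i}{2(n+1)}R^W\theta\big).
\]
\end{itemize}

\subsection*{The canonical spinor and the characterization of Fefferman spaces}

The vectors $s_1=\frac1{\sqrt2}(N-T)$ and $s_2=\frac1{\sqrt2}(N+T)$, followed by unitary frames of $H$, reduce the frame bundle of $(B,h_a)$ to $\pi^*\Pe_U$. Let $l:U(n)\to Spin^c(1,2n+1)$ be the lift of the pair (inclusion, determinant). Extending $\pi^*\Pe_U$ by $l$ gives the canonical $Spin^c$-structure, with auxiliary bundle $\pi^*\Pe$.

An element $\omega\in\mathfrak u(n)$ is a form of type $(1,1)$ with complex trace $i\Lambda\omega$, so $l_*\omega=\frac12(\omega+i\Lambda\omega)$. By Proposition \ref{alg}, the connected group $U(n)$ fixes every adapted spinor. An adapted spinor $v$ with $|v|=1$ therefore defines a global adapted spinor field $\ph$. This field is parallel for the spinor derivative induced by $\widehat\nabla$ and $\pi^*A^W$, because both come from one connection on $\pi^*\Pe_U$. On $\pi^*\Pe$ we now use the connection
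\[
 A:=\pi^*A^W+a .
\]
For $(\Pe,h'_\theta)$ these are the $Spin^c$-structure, the connection and, up to a constant phase, the spinor of \cite{lis}.

\begin{theorem}\label{exist}
For every potential $a$, the spinor field $\ph$ on $(B,h_a)$ is a CCKS with respect to $A$. More precisely,
\begin{equation}\label{main}
 \nabla^A_X\ph=-\tfrac i4\,X\cdot T\cdot\ph,\qquad dA=\Ric^W+da .
\end{equation}
It is locally gauge equivalent to an ordinary twistor spinor if and only if $dA=0$. Its Dirac current $V$ has the following properties.
\begin{enumerate}
\item $V=\sqrt2N$ is a regular null Killing field, and $V\cdot\ph=0$.
\item $\nabla^A_V\ph=\frac i{\sqrt2}\ph$.
\item $K(V,V)=-\frac12$. Moreover, $V$ is normal $\iff V\hook W=0\iff dA=0$.
\item $V\hook dA=0$.
\end{enumerate}
In particular, on the Fefferman space $(F,h_\theta)$ we have $dA=0$, and $V$ is normal. On $(\Pe,h'_\theta)$ we have $dA=2\Ric^W$, and $V$ is normal if and only if $\Ric^W=0$.
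\end{theorem}

\begin{proof}
We let \eqref{gamma} act on $\ph$. The last term has the form $N\wedge Y$ with $Y\perp N$ and annihilates $\ph$. The second gives $T\cdot JX\cdot\ph=-iX_H\cdot T\cdot\ph$. The other two are covered by Proposition \ref{alg}. Using \eqref{change}, then \eqref{asigma}, and then $N\cdot T\cdot\ph=-2\ph$ and $T\cdot T=0$, we get
\begin{align*}
 4\nabla^A_X\ph&=\big(-in\,\sigma(X)-iX_H\cdot T-i(\Lambda d\sigma)\theta(X)+2a(X)\big)\cdot\ph\\
 &=-i\big(X_H\cdot T-2\sigma(X)\big)\cdot\ph\;=\;-i\,X\cdot T\cdot\ph .
\end{align*}
The formula for $dA$ holds by the definition of $A$. This proves \eqref{main}.

By Proposition \ref{alg}, $V$ is a multiple of $N$, and $h(V,s_1)=-1$ gives $V=\sqrt2N$. Since $h_a$ is $S^1$-invariant, item 1 follows. Item 2 is \eqref{main} for $X=V$. Item 4 holds because $dA$ is a pull-back from $M$.

The equivalences in item 3 are now Propositions \ref{flatnormal} and \ref{normalflat}. If $Y$ is an invariant vector field, so is $JY$, and $\nabla N=\frac12J$ gives
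\[
 R(Y,N)N=-\tfrac12\nabla_N(JY)=-\tfrac12\nabla_{JY}N=-\tfrac14J^2Y .
\]
Hence $\Ric(N,N)=\frac n2$ and $K(V,V)=-\frac12$.

Finally, $\ph$ is locally gauge equivalent to an ordinary twistor spinor exactly when it is locally a CCKS for some flat connection. But $A$ is the only connection for which $\ph$ is a CCKS. If $A+a'$ is another, then $a'(X)\ph=X\cdot\psi'$ for some $\psi'$ and all $X$. A non-null $X\in\ker a'$ gives $\psi'=0$, and so $a'=0$.
\end{proof}

\begin{remark}
Our signs for $K$ and $V_\ph$ are those of \cite{baum}. With them, item 2 and the inequality $K(V,V)<0$ read exactly as in \cite[Theorem 10]{lis}. The definitions of $K$ and $V_\ph$ printed in \cite{lis} carry the opposite signs. This has no bearing on normality.
\end{remark}

\begin{remark}\label{sphere}
The failure of normality for $h'_\theta$ can be checked directly. On the unit sphere $S^3$ let $\xi$ be the unit Hopf field, $\eta$ its dual form and $\theta=\eta/2$. Then $L_\theta$ is the round metric on $H$ and $\Ric^W=-4i\,d\theta$. By \eqref{asigma}, locally $\sigma=\epsilon\eta+2\,ds$ for a fibre coordinate $s$, where $\epsilon=1$ for $h_\theta$ and $\epsilon=-1$ for $h'_\theta$. Thus
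\[
 h=L_\theta+\epsilon(\eta+\epsilon\,ds)^2-\epsilon\,ds^2 .
\]
An $s$-dependent shift along the Hopf flow turns this into the product of the Berger metric $L_\theta+\epsilon\eta^2$ with a line, and $N$ lies in the nondegenerate plane spanned by $\xi$ and $\partial_s$. The Ricci eigenvalues of the product are $4-2\epsilon$ on $H$, $2\epsilon$ on $\xi$ and $0$ on $\partial_s$. As $R(\xi,\partial_s)=0$, equation \eqref{weyl} gives $W(\xi,\partial_s)=\frac43(\epsilon-1)\,\xi\wedge\partial_s$. For $\epsilon=1$ we have the conformally flat Einstein cylinder. For $\epsilon=-1$ we find $N\hook W\neq0$.
\end{remark}

For the converse it suffices to show that the given metric belongs to the family $h_a$. Theorem \ref{exist} then identifies the potential.

\begin{theorem}\label{converse}
Let $\ph$ be a CCKS with respect to a connection $A$ on a Lorentzian $Spin^c$-manifold $(B,h)$ of dimension $2n+2\geq4$. Assume that its Dirac current $V$ satisfies:
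\begin{enumerate}
\item $V$ is a regular null Killing field, and $V\cdot\ph=0$;
\item $\nabla^A_V\ph=ic\,\ph$ for a real constant $c\neq0$;
\item $V\hook W=0$.
\end{enumerate}
Then $B$ is a principal $S^1$-bundle over a strictly pseudoconvex manifold $(M^{2n+1},H,J,\theta)$, and $h$ is locally isometric to the Fefferman metric $h_\theta$ of this manifold.
\end{theorem}

\begin{proof}
By regularity, $\ph$ has no zeros and $B$ is a principal $S^1$-bundle $\pi:B\to M$ with fundamental field $N:=V/(2c)$. Put $\theta=h(N,\cdot)$ and $J=2\nabla N$. Since $N$ is a null Killing field, $\theta$ and $J$ are invariant, $J$ is skew with values in $N^\perp$, $JN=0$, and $d\theta=h(J\cdot,\cdot)$. Assumption 2 says that $N\cdot\psi=\frac i2\ph$. Differentiating $N\cdot\ph=0$ gives $\frac12JX\cdot\ph+N\cdot X\cdot\psi=0$, that is,
\begin{equation}\label{key}
 (JX-iX)\cdot\ph=4\,\theta(X)\,\psi .
\end{equation}

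\emph{The CR-structure.} The form $\theta$ descends to $M$. On its kernel $H$, with $\pi^*H=N^\perp/\R N$, the tensors $h$ and $J$ induce a positive definite metric and a skew endomorphism. For $X\perp N$ the vector $JX-iX$ annihilates $\ph$. It is therefore null, and $h(JX,JX)=h(X,X)$. So $J$ is a skew isometry of $H$. Hence $J^2=-1$ on $H$, and $L_\theta=d\theta(\cdot,J\cdot)$ is the induced metric.

The annihilator $\Nn\subset TB\otimes\C$ of $\ph$ contains $(d\pi)^{-1}H^{0,1}$. The latter has the maximal rank $n+1$, so the two are equal. Taking $\theta(X)\neq0$ in \eqref{key} shows that at each point $\psi=U\cdot\ph$ for a complex vector $U$. For sections $Z,Z'$ of $\Nn$ it follows that
\[
 (\nabla_ZZ')\cdot\ph=-Z'\cdot Z\cdot U\cdot\ph=2h(Z,U)\,Z'\cdot\ph=0 .
\]
Thus $\Nn$ is involutive, and so is its projection $H^{0,1}$. Hence $(M,H,J,\theta)$ is strictly pseudoconvex.

\emph{The metric.} The symmetric tensor $h-L_\theta$ vanishes on $\ker\theta\times\ker\theta$. So $h$ has the form \eqref{metric} for a unique $1$-form $\sigma$. By uniqueness $\sigma$ is invariant, and inserting $N$ gives $\sigma(N)=1$. The present $J$ agrees with that of Proposition \ref{lc}, since both correspond to $d\theta$. Now \eqref{key} for $X=T$ gives $\psi=-\frac i4T\cdot\ph$, so that $\nabla^A_T\ph=0$. Therefore $\nabla_T$ preserves $\Nn=\C N\oplus H^{0,1}$. So does $\widehat\nabla_T$, and hence so does $\Gamma_T$. As $\Nn$ is isotropic, \eqref{gamma} yields
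\[
 0=2h(\Gamma_T(Z),Z')=d\sigma(Z,Z')\qquad\text{for }Z,Z'\in H^{0,1}.
\]
The real form $d\sigma$ is thus of type $(1,1)$, and $h=h_a$ for the potential $a$ given by \eqref{asigma}.

\emph{The potential.} Apply Theorem \ref{exist} to the canonical spinor of $(B,h_a)$. Since $N\hook W=0$, item 3 gives $da=-\Ric^W=dA^F$. For a local section $u$ of $F$ we can therefore write, locally on $B$,
\[
 a=\pi^*u^*A^F+i\,d\gamma ,
\]
where $\gamma$ is a real function with $N(\gamma)=\frac{n+2}2$. The map $p\mapsto u(\pi(p))\,e^{i\gamma(p)}$ is a local diffeomorphism into $F$ which covers the identity of $M$ and pulls $A^F$ back to $a$. By \eqref{metric} and \eqref{asigma}, it pulls $h_\theta$ back to $h$.
\end{proof}

\begin{remark}
In \cite[Theorem 11]{lis} it is assumed in addition that $V\hook C=0$ and $V\hook dA=0$. The given spinor is adapted by \eqref{key}, so under these assumptions Proposition \ref{normalflat} forces $dA=0$. Hence no other choice of metric or conventions could reconcile a nonzero $dA$ with the properties listed there.
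\end{remark}

\end{document}
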